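\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\JS}{\mathcal Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ka}{\overline K{}_1^{\mathrm{alg}}}
\newcommand{\tK}{\underline K}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{center}
\textbf{Effective classification of simple nuclear C*-algebras}
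\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove an effective classification theorem for unital simple separable nuclear $\JS$-stable C*-algebras satisfying the UCT: two computable presentations are computably isomorphic if and only if their total invariants are. The Elliott invariant cannot take the place of the total invariant. We deduce that such an algebra is computably categorical whenever its $K$-groups have finite rank and finite torsion and its projections separate its traces. This covers $\Oo_\infty$, the Jiang--Su algebra, and the irrational rotation algebras. For Kirchberg algebras, finite rank is also necessary.
\end{abstract}

\section{Introduction}

Glimm's description of the UHF algebras and Elliott's description of the AF algebras began a program that now reaches every unital simple separable nuclear $\JS$-stable C*-algebra satisfying the universal coefficient theorem (UCT). We call these algebras \textbf{classifiable}. By the Kirchberg--Phillips theorem and its stably finite counterpart, they are determined by their Elliott invariant, which consists of $K$-theory and traces; see \cite{CGSTW} for the history. At about the time of Glimm's work, Mal'tsev began to study structures whose computable presentations are all computably isomorphic, now called computably categorical. Our goal is to determine when the isomorphism promised by the classification theorem can be computed.

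Fox \cite{Fox} introduced computable presentations of C*-algebras. He proved that finite-dimensional C*-algebras are computably categorical and that $C[0,1]$ is not. Computable categoricity has since been established for $C(2^\omega)$ by McNicholl \cite{McN}, and for the UHF algebras \cite{UHF} and the Cuntz algebras $\Oo_n$ with $n<\infty$ \cite{Nuc} by Eagle, Goldbring, McNicholl, and Miller, who ask about $\Oo_\infty$ \cite[Question 4.6]{Nuc}. Eagle, Goldbring, and McNicholl \cite{AF} made Elliott's classification of AF algebras effective, and Goldbring \cite{Gol} gave a computable one-sided intertwining argument. On the negative side, a computable presentation need not have computable $K$-theory \cite{NonK} or computable traces \cite{Eag}.

Our main result, Theorem~\ref{main}, applies to all classifiable algebras. It says that every computable isomorphism of total invariants is induced by a computable isomorphism of algebras. The total invariant, from \cite{CGSTW}, adds $K$-theory with coefficients and Hausdorffized algebraic $K_1$ to the Elliott invariant.

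The obstacle is that the uniqueness theorems of classification theory are proved by compactness and give no computable bounds. In Section~\ref{s:logic}, we show that no bounds are needed if uniqueness holds in every model of a c.e.\ theory, since one can then search for formal proofs. Neither simplicity nor nuclearity can be required of those models. In Section~\ref{s:unique}, we therefore adapt the uniqueness argument of \cite{CGSTW} to codomains with neither property. The main theorem is proved in Section~\ref{s:main}.

In Section~\ref{s:cat}, we show that a classifiable algebra is computably categorical if its $K$-groups have finite rank and finite torsion and its projections separate its traces. This contains the results on UHF and Cuntz algebras and answers the question about $\Oo_\infty$. In Section~\ref{s:sharp}, we show that finite rank is necessary for Kirchberg algebras, and that the main theorem is false for the Elliott invariant.

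\section{Preliminaries}

\subsection{C*-algebras}

All C*-algebras are complex, and *-homomorphisms between unital algebras are unital unless we say otherwise. We write $\varphi\approx\psi$ for approximate unitary equivalence and $p\sim q$ for Murray--von Neumann equivalence. An element \textbf{over} $A$ is an element of some $M_k(A)$. The set of tracial states is $T(A)$, and traces extend to matrices by summing over the diagonal. A self-adjoint $h$ defines $\hat h\in\Aff T(A)$ by $\hat h(\tau)=\tau(h)$, and this gives the pairing $\rho:K_0(A)\to\Aff T(A)$. If there are no traces, $\Aff T(A)=0$.

\begin{fact}[\cite{RorBook,Ror}]\label{regular}
A classifiable algebra $B$ is either purely infinite and $\Oo_\infty$-stable (a UCT Kirchberg algebra), or has traces, stable rank one, and strict comparison by traces. In both cases, every class in $K_1(B)$ contains a unitary of $B$, nonzero projections over $B$ with the same class are equivalent, and every class in $K_0(B)$ that is strictly positive on all traces contains a nonzero projection.
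\end{fact}

\begin{fact}[\cite{CP}, {\cite[Theorem 6]{Oza}}]\label{comm}
In a unital C*-algebra, $\norm{\hat h}$ is the distance from $h$ to the span of the commutators, and every continuous affine $f$ equals $\hat h$ for some $h$ with $\norm h$ as close to $\norm f$ as desired. There is a computable function $m(R,\eps)$ such that, in a classifiable algebra with traces, every self-adjoint $h$ with $\norm h\le R$ and $\norm{\hat h}<\eps$ is within $2\eps$ of a sum of $m(R,\eps)$ commutators of contractions.
\end{fact}

Indeed, Ozawa's theorem gives $r$ commutators $[b_j,c_j]$ with $\sum\norm{b_j}\norm{c_j}\le CR$ and error less than $\eps+CRr^{-1/2}$, where $C$ is an absolute constant.

Put $A^{(0)}=A$, and put $A^{(n)}=A\otimes\Oo_{n+1}$ for $n\ge2$. We take $K_i(A;\Z/n)=K_i(A^{(n)})$, and write $\tK(A)$ for the family of all these groups. For $n\geq 2$ there is a natural exact sequence
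\begin{equation}\label{bock}
K_i(A)\xrightarrow{n}K_i(A)\xrightarrow{\mu}K_i(A;\Z/n)\xrightarrow{\nu}K_{i+1}(A)\xrightarrow{n}K_{i+1}(A),
\end{equation}
where $\mu$ is induced by $a\mapsto a\otimes1$.

Let $\Ka(A)$ be the quotient of $U_\infty(A)$ by the closure of its commutator subgroup. The Thomsen map $\Th(\hat h)=[e^{2\pi ih}]$ gives an exact sequence
\[
0\to\Aff T(A)/\overline{\rho(K_0(A))}\xrightarrow{\Th}\Ka(A)\to K_1(A)\to0 .
\]
Put $d(x,y)=\inf\{\norm f:x-y=\Th(f)\}$, where $\inf\emptyset=\infty$. For $n\ge2$, we have $\Ka(A^{(n)})=K_1(A;\Z/n)$.

The \textbf{total invariant} of $A$ consists of $\tK(A)$, $\Ka(A)$, and $\Aff T(A)$ \cite[Section 3]{CGSTW}. Its morphisms preserve $[1]$, are positive and unital on $\Aff T$, and commute with the maps above, the Bockstein operations, and certain natural maps $\zeta^{(n)}:K_0(A;\Z/n)\to\Ka(A)$. We only need to know that the values of $\zeta^{(n)}$ have torsion image in $K_1(A)$. Approximately unitarily equivalent maps induce the same morphism.

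\begin{fact}[{\cite[Theorem B and Corollary C]{CGSTW}}]\label{classification}
Let $C$ be unital, separable, and nuclear and satisfy the UCT, and let $B$ be classifiable. Embeddings $C\to B$ with the same total invariant are approximately unitarily equivalent. Every morphism of total invariants, or of Elliott invariants, which takes traces of $B$ to faithful traces of $C$ is induced by an embedding.
\end{fact}

By Elliott's intertwining argument, every isomorphism between the total invariants of classifiable algebras is then induced by an isomorphism.

\begin{fact}[{\cite[Theorem 8.12]{Gab}}]\label{gabe}
If $A$ is a unital UCT Kirchberg algebra and $D$ is unital and $\Oo_\infty$-stable, then *-homomorphisms $A\to D$ which agree on $\tK$ are approximately unitarily equivalent.
\end{fact}

\subsection{Computability}

We follow \cite{Fox}. A \textbf{presentation} $A^\#$ is a sequence of special points generating $A$. Its \textbf{rational points} are the *-polynomials in these with coefficients in $\mathbb Q(i)$ and no constant term. The presentation is \textbf{computable} if the norms of rational points are uniformly computable, and \textbf{c.e.} if they are uniformly approximable from above. A point is computable if it can be effectively approximated by rational points. A *-homomorphism is computable if the images of rational points are uniformly computable. An algebra is \textbf{computably categorical} if any two of its computable presentations are computably isomorphic.

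A c.e.\ presentation of a simple algebra is computable \cite[Theorem 3.14]{Fox}. The unit, if there is one, is a computable point: fix a rational $a$ with $\norm{1-a}<1/2$ and use $1-(1-a)^k$. A c.e.\ presentation of $A$ uniformly induces c.e.\ presentations of the algebras $M_k(A^{(n)})$ \cite{Gol}.

A self-adjoint rational point $x$ of $M_k(A^{(n)})$ with $\norm{x^2-x}<1/8$ \textbf{names} the projection $\chi_{(1/2,\infty)}(x)$. A rational point $x$ with $\norm{x^*x-1},\norm{xx^*-1}<1/2$ names the unitary $x(x^*x)^{-1/2}$. The set of names is c.e. The named elements are uniformly computable, and are dense among the projections and unitaries. Thus every $K$-theory class has a name, using pairs of projections for $K_0$, and equality of named classes is c.e.\ \cite{UHF}. By Fact~\ref{comm}, the relation $\norm{\hat h}<\eps$ is also c.e. Tolerances given to algorithms are always positive rationals.

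\begin{definition}\label{compinv}
Let $A^\#$ and $B^\dagger$ be computable presentations of classifiable algebras. An isomorphism $\Psi$ of their total invariants is \textbf{computable} if there are algorithms, uniform in $n\in\{0,2,3,\dots\}$, which
\begin{enumerate}[label=(\roman*)]
\item given a named projection $p$ over $A^{(n)}$, return a named projection $q$ over $B^{(n)}$ with $\Psi[p]=[q]$;
\item given a named unitary $u\in A^{(n)}$ and $\eps$, return a named unitary $v\in B^{(n)}$ with $d(\Psi[u],[v])<\eps$;
\item given a self-adjoint rational $a\in A$ and $\eps$, return a self-adjoint rational $b\in B$ with $\norm{\Psi(\hat a)-\hat b}<\eps$.
\end{enumerate}
\end{definition}

We do not ask that equality of classes be decidable or that any trace be computable. Computable isomorphisms of Elliott invariants are defined in the same way, using only $K_0$, $K_1$, and $\Aff T$.

We use continuous first-order logic as in \cite{FHL}, with sorts for matrix algebras. The next fact is the completeness theorem, combined with the L\"owenheim--Skolem theorem.

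\begin{fact}[\cite{BP}]\label{complete}
Let $T$ be a c.e.\ theory in a computable continuous language. The set of pairs $(\sigma,q)$, with $\sigma$ a sentence and $q$ rational, such that the supremum of $\sigma$ over the separable models of $T$ is less than $q$, is c.e.
\end{fact}

Our axioms have the following form: for all $\bar x$ in given balls which satisfy finitely many strict norm inequalities, there are $\bar y$ in given balls which satisfy finitely many norm inequalities up to any prescribed error. Such an assertion is a condition of continuous logic. We may quantify over projections, unitaries, and self-adjoint or positive elements of a ball, since their relations are weakly stable with explicit moduli. Exponentials and computable points are replaced by polynomial approximations with known error. The relation $p\sim q$ may occur in a hypothesis or a conclusion, since it holds as soon as $\norm{v^*v-p},\norm{vv^*-q}<1/8$ for some $v$.

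\section{From uniqueness theorems to computable isomorphisms}\label{s:logic}

In this section, $A^\#$ and $B^\dagger$ are computable presentations of unital C*-algebras, and $\alpha:A\to B$ is an isomorphism, not assumed computable. We begin with an effective version of Elliott's intertwining; compare \cite{Gol}.

\begin{lemma}\label{intertwine}
Suppose an algorithm, given rational points $a_1,\dots,a_k$ of $A^\#$ and $\eps$, returns rational points $b_1,\dots,b_k$ of $B^\dagger$ such that $\max_j\norm{u\alpha(a_j)u^*-b_j}<\eps$ for some unitary $u$. Then $\alpha\approx\beta$ for a computable isomorphism $\beta$.
\end{lemma}

\begin{proof}
Call a finite list of triples $(a_j,b_j,\eps_j)$ of rational points and tolerances \emph{good} if one unitary $u$ satisfies $\norm{u\alpha(a_j)u^*-b_j}<\eps_j$ for all $j$. A list is good exactly when, for some $\delta$, the output $\bar b'$ on input $(\bar a,\delta)$ and some named unitary $w$ satisfy $\norm{wb_j'w^*-b_j}+\delta<\eps_j$ for all $j$. So the set of good lists is c.e.

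Enumerate the rational points of the two presentations as $(a_j)$ and $(b_j)$. We build an increasing chain of good lists. At stage $s$, search for a good extension by triples $(a_j,y_{j,s},2^{-s})$ and $(x_{j,s},b_j,2^{-s})$ for $j\le s$. One exists by density, with the same unitary as before. Let $u_s$ witness that the list at stage $s$ is good. For $t\ge s\ge j$, the element $u_t\alpha(a_j)u_t^*$ is within $2^{-s}$ of $y_{j,s}$. Hence $\Ad u_t\circ\alpha$ converges pointwise to a computable isometric *-homomorphism $\beta$. It is onto because $\norm{\beta(x_{j,s})-b_j}\le2^{-s}$.
\end{proof}

Consider a language with the sorts of a unital C*-algebra $D$ and constants $\varphi(a)$ and $\iota(b)$ for the rational points of $A^\#$ and $B^\dagger$. Let $T_0$ say that $D$ is a nonzero unital C*-algebra, and that each of the two families of constants obeys all strict rational upper bounds on norms of rational *-polynomials (constant terms allowed) that hold in $A$, respectively $B$. Then $T_0$ is c.e., and its models are the algebras $D$ equipped with *-homomorphisms $\varphi:A\to D$ and $\iota:B\to D$.

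\begin{proposition}\label{criterion}
Let $T\supseteq T_0$ be a c.e.\ theory, possibly with more sorts and symbols. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $(D,\varphi,\iota)=(B,\alpha,\id)$ expands to a model of $T$, and
\item $\varphi\approx\iota\circ\alpha$ in every separable model of $T$.
\end{enumerate}
Then $\alpha\approx\beta$ for a computable isomorphism $\beta$.
\end{proposition}

\begin{proof}
Given $\bar a$ and $\eps$, use Fact~\ref{complete} to search for $\bar b$ such that
\[
\inf_{u\text{ unitary}}\max_j\norm{u\varphi(a_j)u^*-\iota(b_j)}
\]
has supremum less than $\eps$ over the separable models of $T$. By (b), any $\bar b$ within $\eps/2$ of $\alpha(\bar a)$ qualifies, so the search halts. By (a), the tuple found is as required in Lemma~\ref{intertwine}.
\end{proof}

Fox used formal proofs in a similar way to compute norms \cite[Theorems 3.3 and 3.14]{Fox}.

Let $E$ be strongly self-absorbing with a computable presentation. A separable unital $D$ is $E$-stable exactly when $E$ maps unitally into its central sequence algebra \cite[Theorem 2.2]{TW}, \cite{Win}. This is expressed by a c.e.\ set of axioms. For each $k$ and each finite set of strict rational norm bounds true of polynomials in the special points of $E$, require that any $k$ contractions approximately commute with some tuple obeying those bounds. This applies to $\Oo_\infty$ \cite{Fox} and to $\JS$ \cite{Gol}. Our first application needs no UCT.

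\begin{corollary}
Every strongly self-absorbing C*-algebra is computably categorical.
\end{corollary}

\begin{proof}
Let $A=B$ be strongly self-absorbing, and let $T$ add to $T_0$ that $D$ is $A$-stable. Any two *-homomorphisms from $A$ to such a separable $D$ are approximately unitarily equivalent \cite[Corollary 1.12]{TW}.
\end{proof}

\section{Uniqueness for an axiomatizable class of codomains}\label{s:unique}

We need a counterpart of Fact~\ref{gabe} for algebras with traces. The proof follows the trace-kernel strategy of \cite{CGSTW}. Simplicity and strict comparison of the codomain are replaced by the following property.

\begin{definition}
A nonzero unital C*-algebra $D$ has \textbf{property (S)} if, for every rational $\eps\in(0,1)$ and every positive contraction $a$ with $\norm{\hat a}<\eps/2$,
\[
\inf_{\norm z\le1}\max(\norm{z^*z-a},\norm{az})\le2\eps .
\]
\end{definition}

Taking $a=1$ shows that such an algebra has a trace. By Fact~\ref{comm}, the hypothesis on $a$ says that $a$ is at distance less than $\eps/2$ from a sum of $m$ commutators of contractions, for some $m$. So (S) is expressed by a c.e.\ set of axioms, one for each pair $(\eps,m)$.

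\begin{lemma}\label{hasS}
A classifiable algebra $B$ with traces has property (S).
\end{lemma}

\begin{proof}
If $\norm{\hat a}<\eps/2$, then the spectral measure of $a$ under any trace gives $[\eps,1]$ mass less than $1/2$. By strict comparison, $(a-\eps)_+$ is Cuntz below $(\eps-a)_+$. So there is $z$ with $z^*z=(a-2\eps)_+$ and $zz^*$ in the hereditary subalgebra generated by $(\eps-a)_+$. Then $\norm{z^*z-a}\le2\eps$ and $\norm{az}\le\eps$.
\end{proof}

Let $D$ be separable, unital, and $\JS$-stable, with a trace. Put $E=\ell^\infty(D)/c_0(D)$, and let $J$ be the ideal of sequences $(x_m)$ with $\sup_\tau\tau(x_m^*x_m)\to0$. Put $M=E/J$. A \textbf{limit trace} is an ultrafilter limit of traces of $D$; it vanishes on $J$.

\begin{fact}\label{quotient}
Every unitary over $M$ is an exponential. Two *-homomorphisms from a separable nuclear algebra into $M_k(M)$ which agree on traces are unitarily equivalent. The convex hull of the limit traces is dense in $T(M)$.
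\end{fact}

These statements are proved in \cite[Section 2]{CETW} for algebras with complemented partitions of unity. Unital $\JS$-stable algebras have that property, without any assumption of nuclearity, by \cite[Theorem 1.4]{TC}.

It follows that $K_1(M)=0$. Taking the domain $\mathbb C$ shows that limit traces separate $K_0(M)$, which is therefore torsion-free. It is also divisible, because $\JS$-stability provides a unital copy of $M_n$ in $M$ commuting with any given separable set. By \eqref{bock}, $K_*(M;\Z/n)=0$ for $n\ge2$.

\begin{fact}\label{KL}
Let $A$ be separable and nuclear and satisfy the UCT, and let $I$ be separable, stable, and $\JS$-stable. Let $\varphi,\psi:A\to\mathcal M(I)$ be *-homomorphisms, not assumed unital, which agree modulo $I$ and whose unital extensions to the forced unitization of $A$ are full. If this Cuntz pair induces the zero map $\tK(A)\to\tK(I)$, then there are unitaries $u_m$ in the unitization of $I\otimes\JS$ with
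\[
\norm{u_m(\varphi(a)\otimes1)u_m^*-\psi(a)\otimes1}\to0\qquad(a\in A).
\]
\end{fact}

This is the $\JS$-stable $KL$-uniqueness theorem of \cite[Section 5]{CGSTW}. The maps are absorbing by \cite{EK,GabNote}, since $I$ has the corona factorization property, and the $KL$-class vanishes by the universal multicoefficient theorem \cite{DL}.

Call a unitary $w\in D$ \textbf{balanced} if, for every $\eps>0$, there are self-adjoint $h_1,\dots,h_4\in M_3(D)$ with $\norm{h_j}\le7$ and $\norm{\hat h_j}<\eps$ such that $w\oplus1_2$ is within $\eps$ of $e^{ih_1}\cdots e^{ih_4}$.

\begin{theorem}\label{unique}
Let $A$ be classifiable, and let $D$ be separable, unital, and $\JS$-stable with property (S). Suppose $\varphi,\psi:A\to D$ agree on traces and on $\tK$. Suppose also that $K_1(A)$ is generated by unitaries $u\in A$ for which $\varphi(u)\psi(u)^*$ is balanced. Then $\varphi\approx\psi$.
\end{theorem}

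\begin{proof}
View $\varphi$ and $\psi$ as maps into $E$. By Fact~\ref{quotient}, their images in $M$ are conjugate by an exponential, which lifts to a unitary $v\in E$. So $\varphi'=\Ad v\circ\varphi$ agrees with $\psi$ modulo $J$. The pair $(\varphi',\psi)$ induces a map $\kappa:\tK(A)\to\tK(J)$ whose composite with $\tK(J)\to\tK(E)$ is $\varphi'_*-\psi_*=0$.

We claim $\kappa=0$. Since $K_1(M)=0$ and $K_*(M;\Z/n)=0$, the map $\tK(J)\to\tK(E)$ is injective on every component except possibly $K_1(J)$. So it suffices to consider a generator $u$ as in the hypothesis. We have $\kappa[u]=[w]$, where
\[
w=\varphi'(u)\psi(u)^*=\bigl(v\varphi(u)v^*\varphi(u)^*\bigr)\bigl(\varphi(u)\psi(u)^*\bigr).
\]
Consider the unitaries of the form $\prod_je^{ih_j}$, with $h_j\in M_3(E)$ self-adjoint and $\sum_j\tau(h_j)=0$ for all limit traces $\tau$. They form a group, which contains $\varphi(u)\psi(u)^*\oplus1_2$ because $\varphi(u)\psi(u)^*$ is balanced. It also contains $xyx^*y^*\oplus1_2$ for all unitaries $x,y\in E$. Indeed,
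\[
xyx^*y^*\oplus1=(x\oplus x^*)(y\oplus y^*)((yx)^*\oplus yx),
\]
and $x\oplus x^*=e^{i(x\oplus1)h(x\oplus1)^*}e^{-ih}$, where $e^{ih}$ is the flip matrix.

Hence $w\oplus1_2=\prod_je^{ih_j}$ with $h_j$ as above. The path $t\mapsto\prod_je^{ith_j}$ becomes a loop in $M_3(M)$. Its class in $K_0(M)$ has value $\frac1{2\pi}\sum_j\tau(h_j)=0$ at each limit trace, so that class is zero. Up to sign, $[w]$ is its image under the boundary map $K_0(M)\to K_1(J)$. This proves the claim.

Let $a\in J$ be a positive contraction. Applying (S) in each coordinate, with tolerances tending to zero, gives $z\in J$ with $z^*z=a$ and $az=0$. Now $J$ is the directed union of those separable subalgebras which contain $(\varphi'-\psi)(A)$ and are invariant under multiplication by $\psi(A)$. Since $\tK(A)$ is countable and $K$-theory is continuous, $\kappa$ already vanishes in one of them, say $I_0\neq0$. Choose such subalgebras $I_0\subseteq I_1\subseteq\cdots$ so that $I_{m+1}$ contains an element $z$ as above for each $a$ in a countable dense set of positive contractions of $I_m$. The closure $I$ of their union is stable by the Hjelmborg--R\o rdam criterion \cite[Theorem 2.1 and Proposition 2.2]{HR}.

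Apply Fact~\ref{KL} to the ideal $M_2(I\otimes\JS)$ and the maps into its multiplier algebra induced by $(\varphi'\otimes1)\oplus0$ and $(\psi\otimes1)\oplus0$. Their unitizations are full, since $A$ is simple and $1\oplus0$ and $0\oplus1$ are full. The differences in the conclusion lie in the ideal, so they have the same norm in $M_2(E\otimes\JS\otimes\JS)$. The unitaries obtained approximately commute with $1\oplus0$. Compressing them shows that $\varphi'\otimes1\approx\psi\otimes1$ in $E\otimes\JS\otimes\JS$. Passing to coordinates gives $\varphi\otimes1\approx\psi\otimes1$ in $D\otimes\JS\otimes\JS$. Finally, the embedding $D\to D\otimes\JS\otimes\JS$ is approximately unitarily equivalent to an isomorphism \cite[Theorem 2.2]{TW}, so $\varphi\approx\psi$.
\end{proof}

\section{The effective classification theorem}\label{s:main}

To express agreement of invariants by axioms, we need witnesses of bounded size. The next lemma supplies them for unitaries. Related bounds on exponential length were obtained by Lin \cite{Lin}.

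\begin{lemma}\label{exp}
Let $B$ be classifiable, and let $w\in M_k(B)$ be a unitary with trivial class in $\Ka(B)$. Then $w\oplus1_2$ is a limit of products $e^{ih_1}e^{ih_2}$, where $h_j\in M_{k+2}(B)$ is self-adjoint, $\norm{h_j}\le2\pi$, and $\hat h_j=0$.
\end{lemma}

\begin{proof}
Choose $h_0\in B$ with spectrum $[-\pi,\pi]$, and put $h'=0_k\oplus h_0\oplus(-h_0)$. The unitary $w'=(w\oplus1_2)e^{ih'}$ has full spectrum and trivial class. Define $L:C[-2\pi,2\pi]\to C(\mathbb T)$ by
\[
(Lf)(e^{it})=\Bigl(1-\frac t{2\pi}\Bigr)f(t)+\frac t{2\pi}f(t-2\pi)\qquad(0\le t\le2\pi).
\]
This map is unital, positive, and faithful. It sends the function $t\mapsto t$ to $0$, and $t\mapsto g(e^{it})$ to $g$. By Fact~\ref{classification}, there is a self-adjoint $h\in M_{k+2}(B)$ with spectrum $[-2\pi,2\pi]$ such that $\tau(f(h))=\tau((Lf)(w'))$ for all $f$ and $\tau$. Thus $\hat h=0$, and the embeddings of $C(\mathbb T)$ given by $e^{ih}$ and $w'$ agree on traces.

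Both send the class of the coordinate function in $\Ka$ to zero. Since $K_*(C(\mathbb T))$ is free, they have the same total invariant. By Fact~\ref{classification} again, $w'$ is a limit of unitary conjugates of $e^{ih}$. Take $h_1$ to be the corresponding conjugates of $h$, and $h_2=-h'$.
\end{proof}

\begin{theorem}\label{main}
Let $A^\#$ and $B^\dagger$ be computable presentations of classifiable C*-algebras. An isomorphism $\Psi$ of their total invariants is induced by a computable isomorphism from $A^\#$ to $B^\dagger$ if and only if $\Psi$ is computable.
\end{theorem}

\begin{proof}
A computable isomorphism provides the algorithms of Definition~\ref{compinv} by approximating images. Conversely, let $\Psi$ be computable, and let $\alpha:A\to B$ be any isomorphism inducing it. It suffices to construct a theory $T$ as in Proposition~\ref{criterion}.

\emph{The theory.} For each $n\ge2$, add to $T_0$ a unital C*-algebra $D_n$, a *-homomorphism $j_n:D\to D_n$, and constants in $D_n$ which satisfy the relations of $\Oo_{n+1}$ and commute with $j_n(D)$. These determine $\pi_n:D^{(n)}\to D_n$ with $\pi_n(x\otimes1)=j_n(x)$. Put
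\[
\varphi_n=\pi_n\circ(\varphi\otimes\id),\qquad\iota_n=\pi_n\circ(\iota\otimes\id).
\]
For $n=0$, put $D_0=D$, $\varphi_0=\varphi$, and $\iota_0=\iota$. The images of named elements under these maps are effectively approximated by closed terms. Add the following axioms.
\begin{enumerate}[label=(A\arabic*)]
\item If $B$ has traces, $D$ is $\JS$-stable and has property (S). Otherwise, $D$ is $\Oo_\infty$-stable.
\item For $n\ge2$ and $k\geq1$: if $p,q\in M_k(D)$ are projections with $j_n(p)\sim j_n(q)$, then there is a projection $r\in M_{2k+2}(D)$ with $p\oplus1_{n(k+1)}\sim q\oplus r^{\oplus n}$.
\item For $n\ge2$ and $k,l\geq1$: if $u\in M_k(D)$ is unitary and $j_n(u)$ is joined to $1$ by a chain of $l$ unitaries at consecutive distances less than $1$, then there are a unitary $w\in M_k(D)$ and self-adjoint $h_1,h_2$ of norm at most $7$ with $\norm{uw^{-n}\oplus1_2-e^{ih_1}e^{ih_2}}\le1$.
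\item If algorithm (i) returns $q$ on input $p$, then $\varphi_n(p)\oplus1\sim\iota_n(q)\oplus1$.
\item If algorithm (ii) returns $v$ on input $(u,\eps)$, with $\eps<1/10$, then there are self-adjoint $h_1,h_2\in M_3(D_n)$ of norm at most $7$ with
\[
\norm{\varphi_n(u)\iota_n(v)^*\oplus1_2-e^{ih_1}e^{ih_2}}\le7\eps .
\]
If $n=0$ and $B$ has traces, we also require each $h_j$ to be within $2\eps$ of a sum of $m(7,\eps)$ commutators of contractions.
\item If $B$ has traces and algorithm (iii) returns $b$ on input $(a,\eps)$, then $\varphi(a)-\iota(b)$ is within $2\eps$ of a sum of $m(R,\eps)$ commutators of contractions. Here $R$ is a computed bound for $\norm a+\norm b$.
\end{enumerate}
The resulting theory $T$ is c.e.

\emph{The intended model.} Take $D_n=B^{(n)}$, $\varphi=\alpha$, and $\iota=\id$. Each $B^{(n)}$ is classifiable. Axiom (A1) holds by Lemma~\ref{hasS} and Fact~\ref{regular}, (A4) by Fact~\ref{regular}, and (A6) by Fact~\ref{comm}.

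For (A2), sequence \eqref{bock} gives $[p]-[q]=ng$, and $\norm{\rho(g)}\le k/2$. By Fact~\ref{regular}, the classes $(k+1)[1]\pm g$ contain nonzero projections, whose direct sum is equivalent to $1_{2k+2}$. So $(k+1)[1]+g=[r]$ with $r\in M_{2k+2}(B)$, and this $r$ works.

For (A3), we have $[u]\in nK_1(B)$. The kernel of $\Ka(B)\to K_1(B)$ is divisible, and every class in $\Ka(B)$ contains a unitary of $B$. So $uw^{-n}$ is trivial in $\Ka(B)$ for some unitary $w\in M_k(B)$, and Lemma~\ref{exp} applies.

For (A5), write $\varphi_n(u)v^*=e^{2\pi ih}w$ with $\norm h<\eps$ and $w$ trivial in $\Ka(B^{(n)})$. Then $\norm{e^{2\pi ih}-1}<7\eps$. Apply Lemma~\ref{exp} to $w$, and then Fact~\ref{comm} to the exponents.

\emph{Uniqueness in every model.} Take a separable model of $T$, and put $\psi=\iota\circ\alpha$. By (A4) and (A5), the maps $\varphi_n$ and $\iota_n\circ(\alpha\otimes\id)$ agree on $K_*(A^{(n)})$. In particular, $\varphi$ and $\psi$ agree on $K_0$ and $K_1$.

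Let $n\ge2$ and $y\in K_i(A;\Z/n)$, and put $x=\varphi_*(y)-\psi_*(y)\in K_i(D;\Z/n)$. Then $\nu(x)=0$, so $x=\mu(g)$ for some $g\in K_i(D)$. Moreover,
\[
(j_n)_*(g)=(\pi_n)_*(x)=0 .
\]
After adding identity matrices to representatives of $g$, axiom (A2) or (A3) applies and gives $g\in nK_i(D)$. Hence $x=0$, and $\varphi$ and $\psi$ agree on $\tK$. If $B$ has no traces, Fact~\ref{gabe} gives $\varphi\approx\psi$.

Suppose $B$ has traces, and let $\tau\in T(D)$. In the notation of (A6), we have $|\tau\varphi(a)-\tau\iota(b)|\le2\eps$. Since $\tau\iota\in T(B)$, we also have $|\tau\iota(b)-\tau\psi(a)|<\eps$. So $\tau\varphi=\tau\psi$. Finally, in the notation of (A5) with $n=0$,
\[
\varphi(u)\psi(u)^*=\bigl(\varphi(u)\iota(v)^*\bigr)\,\iota\bigl(\alpha(u)v^*\bigr)^* .
\]
Apply (A5) in the present model to the first factor, and in the intended model to the second. As $\eps$ is arbitrary, $\varphi(u)\psi(u)^*$ is balanced for every named unitary $u\in A$. Theorem~\ref{unique} gives $\varphi\approx\psi$.
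\end{proof}

\section{Computable categoricity of classifiable C*-algebras}\label{s:cat}

The \textbf{rank} of an abelian group $G$ is $\dim_{\mathbb Q}(G\otimes\mathbb Q)$. We say $G$ has \textbf{finite torsion} if its torsion subgroup is finite.

\begin{theorem}\label{cat}
Let $A$ be classifiable. Suppose $K_0(A)$ and $K_1(A)$ have finite rank and finite torsion, and projections over $A$ separate the traces of $A$. Then $A$ is computably categorical.
\end{theorem}

\begin{proof}
Let $A^\#$ and $A^\dagger$ be computable presentations. By Theorem~\ref{main}, it suffices to find an automorphism of the total invariant which is computable from $A^\#$ to $A^\dagger$. Our algorithms may use names, in both presentations, for finitely many fixed classes. Let $N$ be the order of the torsion subgroup of $K_0(A)\oplus K_1(A)$.

\emph{The identity is computable on $G=K_i(A)$.} The group $G/NG$ is finite. Fix a finite set $X$ containing a maximal independent set and representatives for $G/NG$. Given $g$ in $A^\#$, search for $m\ge1$ and $x,y\in\langle X\rangle$ with $mg=y$ and $g-x\in NG$. Then search in $A^\dagger$ for $g'$ satisfying the same two conditions. The difference $g-g'$ is torsion and lies in $NG$, so it is zero.

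\emph{The identity is computable on $K_i(A;\Z/n)$, uniformly in $n$.} Let $d=\gcd(n,N)$. If $d=1$, then $\mu$ is onto and the previous step suffices. Otherwise, put $c=n/d$, and let $s_0,\dots,s_n$ be the generators of $\Oo_{n+1}$. List the $(d+1)c$ isometries
\[
s_0s_0,\dots,s_0s_n,\ s_1,\dots,s_{c-1}
\]
as $t_{l,j}$, where $0\le l\le d$ and $0\le j<c$. The elements $\sum_jt_{l,j}s_j^*$ define a nonunital *-homomorphism $\theta:\Oo_{d+1}\to\Oo_{n+1}$. It sends $1$ to $\sum_{j<c}s_js_j^*$, so it induces an injection $\Z/d\to\Z/n$ on $K_0$. The resulting map
\[
\Tor(K_{i+1}(A),\Z/d)\to\Tor(K_{i+1}(A),\Z/n)
\]
is an injection between finite groups of the same order. By naturality of the K\"unneth sequence,
\[
K_i(A;\Z/n)=\mu(K_i(A))+(\id\otimes\theta)_*K_i(A;\Z/d).
\]
The groups $K_i(A;\Z/d)$ with $d\mid N$ are finite, so we may fix names for all their elements. Given a class, search for a decomposition as displayed and transfer the two terms.

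\emph{The identity is computable on $\Aff T(A)$.} By the hypotheses, this space is spanned by $\rho(g_1),\dots,\rho(g_r)$ for finitely many fixed classes. Given $a$ and $\eps$, search for a rational combination of these within $\eps/2$ of $\hat a$. Then search in $A^\dagger$ for $b$ with $\hat b$ within $\eps/2$ of that combination.

\emph{The group $\Ka(A)$.} Work first in one presentation. Call an element \emph{explicit} if it is given as $[u]+\Th(f)$, with $u$ a computable unitary and $f$ effectively approximated by functions $\hat a$. If $u$ has trivial $K_1$-class, we can find a fine chain of unitaries from some $u\oplus1_k$ to $1$ and take logarithms. This computes $f$ with $[u]=\Th(f)$. Consequently, given an explicit $z$ lying over $dg\in K_1(A)$, we can compute an explicit $z'$ over $g$ with $dz'=z$: choose a unitary $u$ in the class $g$, write $z-d[u]=\Th(f)$, and take $z'=[u]+\Th(f/d)$.

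Every torsion element $z$ is explicit. Indeed, if $dz=0$, then $z$ differs from an explicit $d$th root of zero by some $\Th(f)$ with $df\in\overline{\rho(K_0(A))}$. This closed subgroup of a finite-dimensional space equals $\rho(K_0(A))+V$, where $V$ is the largest linear subspace it contains. So $\Th(f)=\Th(\rho(x)/d)$ for some $x\in K_0(A)$.

Let $F$ be the torsion subgroup of $K_1(A)$. Since the kernel of $\Ka(A)\to K_1(A)$ is divisible, we can fix a homomorphic section over $F$. We extend it to a homomorphic section $s$ with uniformly explicit values. Enumerate generators $g_1,g_2,\dots$ of $K_1(A)$, starting with a maximal independent set $g_1,\dots,g_r$. For $k\le r$, choose any explicit $s(g_k)$ over $g_k$. For $k>r$, the order $d$ of $g_k$ modulo $F+\langle g_1,\dots,g_{k-1}\rangle$ is computable from rational coordinates with respect to $g_1,\dots,g_r$. Let $s(g_k)$ be an explicit $d$th root of $s(dg_k)$ over $g_k$.

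Doing this in both presentations gives sections $s^\#$ and $s^\dagger$ which agree on $F$. Define
\[
\beta(\Th(f)+s^\#(g))=\Th(f)+s^\dagger(g).
\]
By the preceding steps, $\beta$ is computable in the sense of Definition~\ref{compinv}(ii). It is an automorphism which covers the identity of $K_1(A)$ and fixes every element lying over $F$. In particular, it fixes the values of $\Th$ and of each $\zeta^{(n)}$. Together with the identity maps on $\tK(A)$ and $\Aff T(A)$, it is the required automorphism of the total invariant.
\end{proof}

\begin{corollary}
The following are computably categorical: every unital UCT Kirchberg algebra with finitely generated $K$-theory, including $\Oo_\infty$; the Jiang--Su algebra; the irrational rotation algebras; the Bunce--Deddens algebras; and every simple unital infinite-dimensional AF algebra whose $K_0$-group has finite rank.
\end{corollary}

The complex case of Fox's theorem now sits inside a larger statement.

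\begin{corollary}
Every finite direct sum of matrix algebras and algebras as in Theorem~\ref{cat} is computably categorical.
\end{corollary}

\begin{proof}
A projection at distance less than $1$ from a central projection equals it. So central projections are named in every computable presentation, and the presentation splits computably along the summands. Apply Theorem~\ref{cat} or \cite{Fox} to each summand.
\end{proof}

\section{Obstructions in Kirchberg algebras}\label{s:sharp}

Both results of this section use a variant of Goodearl's construction \cite{Goo}. Let $(X_s)$ be a sequence of pointed finite connected complexes, with uniformly computably compact presentations. Let $g_s:X_{s+1}\to X_s$ be uniformly computable pointed maps. Put $C_s=C(X_s)\otimes\Oo_\infty^{\otimes(s+1)}$, and identify $\tK(C_s)$ with $\tK(C(X_s))$.

\begin{lemma}\label{realize}
Given $x\in\widetilde K^0(X_0)$, there is a computably presented unital UCT Kirchberg algebra $B=\varinjlim B_s$ with the following properties. Each $B_s$ is a full corner of $C_s$, computed from the data up to stage $s$, and $[1_{B_0}]=x$. With any coefficients, the connecting maps induce $g_s^*$ on reduced $K$-theory and kill the class of the trivial line bundle.
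\end{lemma}

\begin{proof}
At stage $s$, choose points $x_1,\dots,x_m\in X_s$, with $x_1$ the base point, whose images in each $X_t$ with $t\le s$ are $2^{-s}$-dense in the image of $X_s$. Choose nonzero orthogonal computable projections $P_0,\dots,P_m\in\Oo_\infty$ with classes $1,-1,0,\dots,0$. Define a nonunital map $C_s\to C_{s+1}$ by
\[
f\otimes c\mapsto(f\circ g_s)\otimes c\otimes P_0+\sum_{l=1}^mf(x_l)1\otimes c\otimes P_l .
\]
It has the stated effect on $K$-theory.

Let $a\in C_t$. If $a$ is nonzero at the image of one of the points chosen at a stage $s\geq t$, then its image in $C_{s+1}$ vanishes nowhere and so is full. If not, then by density the norm of its image in $C_s$ tends to zero. Hence $\varinjlim C_s$ is simple. It is also nuclear and $\Oo_\infty$-stable and satisfies the UCT.

Choose a full computable projection $p_0\in C_0$ of class $x$, let $p_s$ be its image in $C_s$, and put $B_s=p_sC_sp_s$. Present $B$ by the images of the points $p_scp_s$ with $c$ rational. The norm of a rational point is the infimum of its norms at finite stages. So the presentation is c.e., and it is computable because $B$ is simple.
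\end{proof}

A name over $B$ or $B^{(n)}$ satisfies its defining strict inequalities at some finite stage. This can be recognized, and the name then determines a class at that stage.

For $m\ge1$, let $W_m$ be the closed unit disk with its boundary divided by the rotation group of order $m$. Let $W_0$ be the disk with its boundary collapsed. Then $\widetilde K^0(W_m)=\Z/m$ and $K^1(W_m)=0$. Every homomorphism $\Z/m\to\Z/m'$ is induced by a map $W_{m'}\to W_m$ which is constant or has the form $z\mapsto z^b$ or $z\mapsto\bar z^b$.

Given a finitely generated $\Z/2$-graded abelian group, decompose it into cyclic groups. Take the wedge of a copy of $\Sigma^2W_m$ for each even summand $\Z/m$ and a copy of $\Sigma W_m$ for each odd one. Pointed maps between these wedges can be added using the suspension coordinate. Thus every computable direct system of finitely presented graded abelian groups is the reduced $K$-theory of a sequence as in Lemma~\ref{realize}, computed stage by stage.

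The next proof adapts Nurtazin's argument for computable abelian groups of infinite rank; see \cite{Mel}.

\begin{theorem}\label{rank}
Let $A$ be a unital UCT Kirchberg algebra with a computable presentation. If $K_0(A)$ or $K_1(A)$ has infinite rank, then $A$ is not computably categorical.
\end{theorem}

\begin{proof}
Let $A^\#$ be computable, let $G=K_*(A)$, and suppose $K_i(A)$ has infinite rank. Enumerate the named homogeneous classes as $\gamma_0,\gamma_1,\dots$. We build a direct system of finitely presented graded abelian groups $H_s$, and with it the algebra $B^\dagger$ of Lemma~\ref{realize}. We also build graded homomorphisms $f_s:H_s\to G$, specified by names, which need not be compatible.

Start with $H_0=\Z h_0$ in degree zero, $f_0(h_0)=[1_A]$, and $x=h_0$. List all homogeneous elements of all the $H_s$ as $h_0,h_1,\dots$, identifying each with its later images. We maintain elements $k_j$ with $f_s(k_j)=\gamma_j$.

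Requirement $R_e$ says that the $e$th algorithm is not an isomorphism from $A^\#$ to $B^\dagger$. It \emph{protects} $h_0,\dots,h_e$ and $k_0,\dots,k_e$, as far as these are defined. Its \emph{guess} at stage $s$ is the first $(2e+3)$-tuple of named classes in $K_i(A)$ not seen to be linearly dependent in $s$ steps. Dependence is c.e., so the guess stabilizes on an independent tuple. The requirement \emph{needs attention} if it has not acted for its current guess, and within $s$ steps the $e$th algorithm has supplied names for the images of that guess which are recognized over $B_s$.

At stage $s$, obtain $H_{s+1}$ and $f_{s+1}$ as follows.
\begin{enumerate}
\item If some $R_e$ with $e\le s$ needs attention, the least one acts. Let $H'\subseteq H_s$ consist of the elements with a nonzero multiple in the subgroup generated by the elements that $R_e$ protects. It is a computable graded direct summand of rank at most $2e+2$. Pass to $H'$ along a graded retraction, restrict $f_s$ to $H'$, and make $k_j$ undefined for $j>e$.
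\item For each $j\le s$ with $k_j$ undefined, add a free generator $k_j$ with value $\gamma_j$.
\item For each $j\le s$ such that the value of $h_j$ is seen to be zero in $s$ steps, add the relation $h_j=0$.
\end{enumerate}
The name recorded for the value of $h_j$ is changed only when some $R_e$ with $e<j$ acts.

Each requirement acts finitely often, so each $k_j$ and each value $f_s(h_j)$ stabilizes. The limit values define a homomorphism $\varinjlim H_s\to G$. It is onto by step 2 and injective by step 3, and it sends $h_0$ to $[1_A]$. By the Kirchberg--Phillips theorem, $B\cong A$.

If the $e$th algorithm were an isomorphism, $R_e$ would act for its final guess. The images of these $2e+3$ independent classes would then lie in the image of a group of rank at most $2e+2$, which is impossible.
\end{proof}

\begin{corollary}
Let $A$ be a computably presentable unital UCT Kirchberg algebra whose $K$-groups have finite torsion. Then $A$ is computably categorical if and only if its $K$-groups have finite rank.
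\end{corollary}

Classically, every isomorphism of Elliott invariants extends to the total invariant. Effectively, the Elliott invariant does not even determine the presentation up to computable isomorphism.

\begin{theorem}\label{elliott}
There is a unital UCT Kirchberg algebra with two computable presentations which are not computably isomorphic, although their Elliott invariants are computably isomorphic.
\end{theorem}

\begin{proof}
Let $p=p_e$ be the $e$th prime, and put $Y_e=W_p\vee\Sigma W_p$. Let $i_0:W_p\to Y_e$ be the inclusion. Let $i_1$ be the map $W_p\to W_p\vee S^2\subseteq Y_e$ which pinches a sphere off the $2$-cell, where $S^2$ is the bottom cell of $\Sigma W_p$. Both maps induce the identity on $\widetilde K^0=\Z/p$ and zero on $K^1$.

The group $\widetilde K^0(Y_e;\Z/p)$ has a basis $y,\xi$. Here $y$ is the pullback of the Bott class along the map collapsing $Y_e$ onto the top cell of $W_p$. The class $\xi$ vanishes on $W_p$ and restricts to the Bott class on $S^2\subseteq\Sigma W_p$. These descriptions let us find names for both by search. With compatible orientations,
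\[
i_0^*y=i_1^*y=y,\qquad i_0^*\xi=0,\qquad i_1^*\xi=y .
\]

We build two sequences with the same spaces $X_s$, and apply Lemma~\ref{realize} with $x=0$ to obtain $A^\#$ and $B^\dagger$. The space $X_0$ is a point. We form $X_{s+1}$ by wedging $Y_s$ onto $X_s$, and $g_s$ collapses the new summand. In addition, for each $e$ we may once replace the summand $Y_e$ by $W_{p_e}$. The replacement is mapped into the old summand by $i_0$ in the first sequence, and by $i_0$ or $i_1$ in the second.

The two sequences induce the same maps on integral $K$-theory. So the identifications $K_*(A_s)=K_*(C_s)=K_*(B_s)$ give an isomorphism $K_*(A)\to K_*(B)$, and both unit classes are zero. This isomorphism is computable: recognize a name over some $A_s$, and search for a name over $B_s$ with the same class in $K_*(C_s)$. By the Kirchberg--Phillips theorem, $A\cong B$.

It remains to defeat the $e$th algorithm. Let $p=p_e$, and wait until the algorithm, tensored with the identity of $\Oo_{p+1}$, supplies a name recognized over some $B_s^{(p)}$ for the image $\eta$ of $\xi$. The other wedge summands have trivial reduced $K$-theory modulo $p$. So we can search for $c,d\in\Z/p$ such that $\eta=c\xi+dy$, up to a multiple of the trivial line bundle. The construction continues during this search.

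If $c=d=0$, do nothing. Then $\xi\ne0$ in $K_0(A;\Z/p)$, while $\eta=0$ in $K_0(B;\Z/p)$. Otherwise, replace $Y_e$. In the second sequence, use $i_0$ if $d\ne0$ and $i_1$ if $d=0$. Then $\xi=0$ in $K_0(A;\Z/p)$, while $\eta$ becomes $dy$ or $cy$ respectively, which is nonzero in $K_0(B;\Z/p)$. In neither case is the algorithm an isomorphism.
\end{proof}

We have not characterized computable categoricity among all classifiable algebras. Theorem~\ref{cat} says nothing about infinite torsion or about traces not separated by projections, and Theorem~\ref{rank} treats only Kirchberg algebras.

\begin{question}
Which unital UCT Kirchberg algebras with infinite torsion in their $K$-theory are computably categorical? Does Theorem~\ref{rank} hold for classifiable algebras with a unique trace?
\end{question}

\end{document}
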